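\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{A short proof of the logarithmic bound\\ on the conflict-free chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a conflict-free coloring of a graph, each closed neighborhood contains some color exactly once. D\k{e}bski and Przyby\l{}o proved that line graphs of maximum degree $\Delta$ have such colorings with $O(\ln\Delta)$ colors. We give a short, deterministic proof of their theorem, valid for all claw-free graphs. It consists of one repeated step: color a maximal independent set with four colors so that as few vertices as possible lack a unique color, and observe that these vertices induce a graph of at most half the maximum degree.

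A separate, random version of the step shows that $(1+o(1))\log_2\Delta$ colors suffice, which is asymptotically optimal.
\end{abstract}

\section{Introduction}

A vertex coloring of a finite graph $G$ is called \emph{conflict-free} if each closed neighborhood $N[v]=N(v)\cup\{v\}$ contains a vertex whose color is not repeated in $N[v]$. The \emph{conflict-free chromatic number} $\chi_{CF}(G)$ is the least number of colors that makes this possible. If $G$ is the line graph of $H$, the same number is known as the \emph{conflict-free chromatic index} of $H$. The notion comes from frequency assignment, where a receiver needs a frequency on which it hears just one transmitter \cite{Even}.

How many colors may be needed when the maximum degree is $\Delta$? For general graphs this was first studied by Pach and Tardos \cite{PT}. The answer is $\Theta(\ln^2\Delta)$, with the lower bound due to Glebov, Szab\'o and Tardos \cite{GST} and the upper bound due to Bhyravarapu, Kalyanasundaram and Mathew \cite{BKMnote}. D\k{e}bski and Przyby\l{}o \cite{DP} discovered that line graphs need only $O(\ln\Delta)$ colors. Their proof relies on the Local Lemma and Talagrand's Inequality.

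Kamyczura, Meszka and Przyby\l{}o \cite{KMP} later found an elementary proof, and Jin and Gao \cite{JG} refined it to the simplest one we are aware of. It shows that the conflict-free chromatic index of $H$ is at most $2\lceil\log_2\chi(H)\rceil+1$, in two stages. First, a proper vertex coloring is used to split $H$ into logarithmically many bipartite graphs. Then each of those is handled by a separate theorem. Its proof selects a minimal set dominating one side, matches it to private neighbors, adds a second family of edges, and checks the resulting coloring by cases.

Our proof needs neither stage, and does not refer to $H$ at all. It uses only that line graphs are \emph{claw-free}, that is, no vertex has three pairwise nonadjacent neighbors. (Among three edges meeting an edge $xy$, two share $x$ or share $y$.) Thus our main theorem contains the theorem of D\k{e}bski and Przyby\l{}o.

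\begin{theorem}
\label{thm_main}
If $G$ is a claw-free graph, in particular a line graph, with maximum degree $\Delta\geq 1$, then
$$
\chi_{CF}(G)\leq 4\log_2\Delta+5.
$$
\end{theorem}

The extension to claw-free graphs was proposed in \cite{DP}. An $O(\ln\Delta)$ bound for them was first obtained by Bhyravarapu, Kalyanasundaram and Mathew \cite{BKMclaw}; see also their paper with Gupta \cite{BGKM}, where the proof combines the Local Lemma with colorings of five auxiliary hypergraphs.

Several of our ingredients are borrowed. Spending a constant number of colors to reduce the maximum degree by a constant factor is the plan of \cite{DP}. Repeatedly coloring within a maximal independent set is done in \cite{BGKM}, following an approach of \cite{PT}; there the quantity that drops is the number $n$ of vertices, which gives $O(\ln n)$ colors for claw-free graphs. Our extremal choice of a coloring is the one from Lov\'asz's decomposition theorem \cite{Lovasz}. What we add is the observation that in a claw-free graph it is enough to control the degrees at the independent set: all other degrees then drop by themselves.

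The constant $4$ is larger than the one in \cite{JG}. However, at the price of using the Local Lemma, maximal independent sets also yield the best possible constant.

\begin{theorem}
\label{thm_sharp}
If $G$ is a claw-free graph with maximum degree $\Delta\geq 3$, then
$$
\chi_{CF}(G)\leq \log_2\Delta+O(\ln\ln\Delta).
$$
\end{theorem}

Indeed, the line graph of $K_n$ has degree $2n-4$, and it is shown in \cite{DP} that it needs more than $\lfloor\log_2 n-\log_2\log_2 n-1\rfloor$ colors. Since $\Delta(G)<2\Delta(H)$ for the line graph $G$ of $H$, Theorem \ref{thm_sharp} bounds the conflict-free chromatic index of every graph $H$ by $(1+o(1))\log_2\Delta(H)$. To our knowledge, this was previously known only for regular and nearly regular graphs, by a result of Kamyczura and Przyby\l{}o \cite{KP}.

Section \ref{section_prelims} sets up partial colorings. Theorem \ref{thm_sharp} is proved in Section \ref{section_sharp} and Theorem \ref{thm_main} in Section \ref{section_main}. The two proofs are independent, so a reader interested in the short proof may go from Observation \ref{obs_glue} directly to Section \ref{section_main}. Some comments and questions are collected in Section \ref{section_final}.

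\section{Preliminaries}
\label{section_prelims}

As in \cite{DP,KMP}, it is convenient to leave some vertices uncolored. A partial coloring \emph{satisfies} a vertex $v$ if some color occurs exactly once in $N[v]$. Let $\chi^*(G)$ be the least number of colors in a partial coloring that satisfies all vertices of $G$ (zero if there are none). Giving one new color to all uncolored vertices shows that $\chi_{CF}(G)\leq\chi^*(G)+1$.

\begin{observation}
\label{obs_glue}
Let $B$ be the set of vertices left unsatisfied by a partial coloring of $G$ with $q$ colors. If no vertex of $B$ is colored, then $\chi^*(G)\leq q+\chi^*(G[B])$.
\end{observation}

\begin{proof}
Add an optimal partial coloring of $G[B]$, using new colors. Vertices outside $B$ stay satisfied, and a new color that is unique in $N[v]\cap B$ is unique in $N[v]$.
\end{proof}

The following tool of Erd\H{o}s and Lov\'asz (see \cite[Chapter 5]{AS}) is needed only for Theorem \ref{thm_sharp}.

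\begin{theorem}[The Local Lemma]
\label{thm_lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq 1$, then with positive probability none of them occurs.
\end{theorem}

\section{Proof of Theorem \ref{thm_sharp}}
\label{section_sharp}

We remove $k$ maximal independent sets one after another and apply the Local Lemma to the remaining vertices, as is done in \cite{BGKM}. The saving comes from spending just one color on each set. This is possible because one fair coin and two fair coins have the same chance, $\frac12$, of showing exactly one head.

\begin{lemma}
\label{lemma_random}
Let $d$ and $k$ be positive integers with $2^k\geq 2ekd$. Every claw-free graph $G$ with maximum degree at most $d$ has an induced subgraph $G'$ such that $\chi(G')\leq k$ and $\chi^*(G)\leq k+\chi^*(G')$.
\end{lemma}

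\begin{proof}
For $i=1,\ldots,k$, let $I_i$ be a maximal independent set of $G-(I_1\cup\dots\cup I_{i-1})$, empty if no vertices are left. Let $R=V(G)\setminus(I_1\cup\dots\cup I_k)$. A vertex of $R$ has at least one neighbor in each $I_i$, by maximality, and at most two, since $G$ is claw-free.

For every $i$, give each vertex of $I_i$ the color $i$ with probability $\frac12$ and leave it uncolored otherwise, making all choices independently. For $v\in R$, the color $i$ occurs exactly once in $N[v]$ with probability $\frac12$, independently for different $i$. Hence the event $A_v$ that $v$ is unsatisfied has probability $2^{-k}$. It is determined by the choices at no more than $2k$ neighbors of $v$, each of which has at most $d-1$ other neighbors. So Theorem \ref{thm_lll} applies with $p=2^{-k}$ and $D=2k(d-1)$, and some outcome satisfies all of $R$.

In this outcome every colored vertex is satisfied by its own color, as the sets $I_i$ are independent. The set $B$ of unsatisfied vertices is therefore uncolored and contained in $I_1\cup\dots\cup I_k$. By Observation \ref{obs_glue} we may take $G'=G[B]$.
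\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
For $d\geq 2$ put $k(d)=\lceil\log_2 d+\log_2\log_2 d\rceil+6$. Then $k(d)\leq 9\log_2 d$, so $2^{k(d)}\geq 64\,d\log_2 d\geq 2e\,k(d)\,d$.

Apply Lemma \ref{lemma_random} to $G$ with $d=\Delta$ and $k=k(\Delta)$. The resulting graph $G'$ is claw-free and is a union of $k$ independent sets, so its maximum degree is at most $2k$. Applying the lemma to $G'$ with the parameters $2k$ and $\ell=k(2k)$, we get a graph $G''$ with $\chi(G'')\leq\ell$. A proper coloring satisfies all vertices, so $\chi^*(G'')\leq\ell$. Altogether,
$$
\chi_{CF}(G)\leq k+2\ell+1=\log_2\Delta+O(\ln\ln\Delta). \qedhere
$$
\end{proof}

\section{Proof of the Main Theorem}
\label{section_main}

We show that four colors are enough to halve the maximum degree. The theorem then follows by induction.

\begin{lemma}
\label{lemma_halving}
Every claw-free graph $G$ with maximum degree $\Delta$ has a partial coloring with four colors such that the set $B$ of unsatisfied vertices is uncolored and $|N[v]\cap B|\leq\Delta/2$ for all $v\in B$.
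\end{lemma}

\begin{proof}
Take a maximal independent set $I$, and color all of $I$, and nothing else, with four colors so that $B$ is as small as possible. Each vertex of $I$ is satisfied by its own color. Any other vertex has one or two neighbors in $I$, since $I$ is maximal and $G$ is claw-free. So a vertex is unsatisfied exactly when it has two neighbors in $I$ and they have the same color.

Fix $a\in I$ and try each of the four colors on $a$, keeping the other colors unchanged. Only neighbors of $a$ are affected, and each of them is unsatisfied in at most one of the four trials. Thus some trial leaves at most $\Delta/4$ of them unsatisfied, and by the minimality of $B$,
$$
|N(a)\cap B|\leq\Delta/4.
$$

Now let $v\in B$, and let $a,b$ be its neighbors in $I$. Every vertex $w\in N[v]\cap B$ is adjacent to $a$ or $b$, for otherwise $a,b,w$ would be three pairwise nonadjacent neighbors of $v$. Hence $|N[v]\cap B|\leq\Delta/4+\Delta/4$.
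\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We show by induction on $k\geq 1$ that $\chi^*(G)\leq 4k$ for every claw-free graph $G$ with maximum degree less than $2^k$. Lemma \ref{lemma_halving} gives $|N[v]\cap B|<2^{k-1}$ for all $v\in B$. If $k=1$, this forces $B=\emptyset$. If $k>1$, the induction hypothesis applies to $G[B]$, and Observation \ref{obs_glue} yields $\chi^*(G)\leq 4+4(k-1)$. Taking $k=\lfloor\log_2\Delta\rfloor+1$, we obtain $\chi_{CF}(G)\leq 4k+1\leq 4\log_2\Delta+5$.
\end{proof}

\section{Final remarks}
\label{section_final}

The proof of Lemma \ref{lemma_halving} uses only that $|B|$ cannot be decreased by recoloring a single vertex of $I$. Starting from any coloring of $I$, such a state is reached after at most $|V(G)|$ improving recolorings. The coloring in Theorem \ref{thm_main} can therefore be found deterministically in polynomial time.

The arguments of \cite{KMP,JG} bound the conflict-free chromatic index of $H$ in terms of $\chi(H)$, which ours do not. It would be interesting to know whether $(1+o(1))\log_2\chi(H)$ colors always suffice. In terms of the maximum degree, Theorem \ref{thm_sharp} and the lower bound from \cite{DP} leave a gap of order $\ln\ln\Delta$. Does every line graph, or even every claw-free graph, have a conflict-free coloring with $\log_2\Delta+O(1)$ colors?

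\end{document}
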